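\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fe}{\mathsf{F}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Maximal free energy of the log-gamma polymer: a short proof]
{A short proof of the phase transition for the maximal free energy of the log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
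Let $\Fe_N$ be the largest free energy of the log-gamma polymer with parameter $\theta$ among all pairs of endpoints in an $N\times N$ square. Barraquand, Corwin and Dimitrov found an explicit $\theta_c$ such that $\Fe_N$ grows linearly with GUE Tracy-Widom fluctuations if $\theta<\theta_c$, has order $N^{1/3}(\log N)^{2/3}$ if $\theta=\theta_c$, and has order $\log N$ if $\theta>\theta_c$. We give a short proof of all three statements. The only polymer result that we quote is the Tracy-Widom limit of the corner-to-corner free energy. Everything else is derived from the stationary polymer. For $\theta<\theta_c$ the proof also shows that $\Fe_N$ exceeds the corner-to-corner free energy by only $O(\log N)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{Section1}

\subsection{Maximal free energy of the log-gamma polymer}

Sepp\"al\"ainen's log-gamma polymer \cite{Sep12} is a model of up-right lattice paths in an environment of inverse-gamma weights. Kotowski and Vir\'ag \cite{KV} related its free energy, maximized over both endpoints, to the smallest positive eigenvalue of a random operator on the honeycomb lattice. Barraquand, Corwin and Dimitrov \cite{BCD} then showed that this maximum undergoes a phase transition. The purpose of this paper is to prove their result in a simpler way.

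\begin{definition}\label{Def1}
For $\gamma>0$, let $\IG(\gamma)$ be the law of the reciprocal of a gamma variable of shape $\gamma$. Its density is $\Gamma(\gamma)^{-1}x^{-\gamma-1}e^{-1/x}$ on $(0,\infty)$. Fix $\theta>0$ and let $(w_x)_{x\in\Z^2}$ be i.i.d.\ with law $\IG(\theta)$. For $u\le v$ in $\Z^2$ (coordinatewise), put
\[
Z(u,v)=\sum_{\pi:u\to v}\ \prod_{x\in\pi}w_x ,
\]
where $\pi$ runs over paths from $u$ to $v$ with steps $(1,0)$ and $(0,1)$, both endpoints included. With $\Lambda_N=\{1,\dots,N\}^2$ and $\one=(1,1)$, define
\[
\Fe_N=\max_{u,v\in\Lambda_N,\ u\le v}\log Z(u,v),\qquad Z_N=Z(\one,(N,N)).
\]
\end{definition}

The digamma function $\Psi=\Gamma'/\Gamma$ is strictly increasing and strictly concave on $(0,\infty)$, and it has exactly one zero there, which we call $\theta_c/2$. Set
\[
\mu=-\Psi(\theta/2),\qquad \sigma=\big(-\Psi''(\theta/2)\big)^{1/3}.
\]
Thus $\mu$ has the sign of $\theta_c-\theta$. We write $F_{\rm GUE}$ for the GUE Tracy-Widom distribution function \cite{TW}. The three statements below are Theorems 1.2, 1.3 and 1.4 of \cite{BCD}.

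\begin{theorem}\label{PM1}{\bf [Subcritical case]}
If $0<\theta<\theta_c$, then for every $y\in\R$
\[
\lim_{N\to\infty}\P\left(\frac{\Fe_N-2\mu N}{\sigma N^{1/3}}\le y\right)=F_{\rm GUE}(y).
\]
\end{theorem}

\begin{theorem}\label{PM2}{\bf [Critical case]}
If $\theta=\theta_c$, then for some $0<c_1<c_2<\infty$
\[
\lim_{N\to\infty}\P\left(c_1N^{1/3}(\log N)^{2/3}\le \Fe_N\le c_2N^{1/3}(\log N)^{2/3}\right)=1 .
\]
\end{theorem}

\begin{theorem}\label{PM3}{\bf [Supercritical case]}
If $\theta>\theta_c$, then for some $0<c_1<c_2<\infty$ depending on $\theta$
\[
\lim_{N\to\infty}\P\left(c_1\log N\le \Fe_N\le c_2\log N\right)=1 .
\]
\end{theorem}

Theorem \ref{PM1} was first obtained in \cite{KV} for $\theta<\theta_c/2$. In that range $\E\log w_x>0$, so any path can be prolonged to the corners of the square at little cost. The proof in \cite{BCD}, which covers all $\theta$, rests on four analytic results:
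\begin{itemize}
\item the Tracy-Widom limit for general slopes \cite{BCDA};
\item a moderate deviation bound, obtained from a Fredholm determinant \cite{BCDA};
\item tightness of the free energy profile, obtained from Gibbsian line ensembles \cite{BCDB};
\item a rate of convergence to $F_{\rm GUE}$, proved in the appendix of \cite{BCD}.
\end{itemize}
We keep only the diagonal case of the first, which is an earlier theorem of Krishnan and Quastel about the single variable $Z_N$ (Proposition \ref{TWinput}). Apart from it and textbook facts, the paper is self-contained.

\subsection{Ideas in the proof}

All three upper bounds start from one inequality for the small moments of $Z(u,v)$, Lemma \ref{Moment}. It holds for rectangles of every size and shape, so no case distinctions arise. In the critical and supercritical cases a union bound then finishes the upper bound. The inequality comes from the identity of Rains \cite{Rains}, proved by the change of measure of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The polymer version of that identity, and its use for tail bounds, can be found in Landon and Sosoe \cite{LS}, who also report independent work of Emrah, Janjigian and Xie. The corresponding large deviation rate function was computed by Georgiou and Sepp\"al\"ainen \cite{GS}.

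The main change is in the subcritical case. The difficulty there is that both endpoints vary, and \cite{BCD} meets it with frames, an enlarged square and the tightness theorem. We instead push the four sides of a rectangle outward, one at a time. By path crossing, the change in free energy is bounded below by the corresponding increment of a stationary polymer with parameter $\rho$, up to a constant. This works with overwhelming probability for rectangles close to the full square, provided that $\rho>\theta/2$. The increment is a random walk, and its drift is positive provided that $\rho<\theta_c/2$. Both conditions can be met exactly when $\theta<\theta_c$. Each push then loses at most $O(\log N)$, with a failure probability small enough for a union bound over both endpoints. Comparison with a stationary model through path crossing is a standard tool; see Cator and Pimentel \cite{CP}, and \cite{GRSY} for the log-gamma polymer. Our argument can be viewed as that of \cite{KV}, with the stationary walk replacing the sum of $\log w_x$ along a fixed path.

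For the critical lower bound we follow \cite{BCD} in maximizing over many disjoint diagonal strips. Within a strip we concatenate about $\log N$ independent blocks, which removes the need for a rate of convergence. Concatenation is a known way to bound upper tails from below; see Ganguly and Hegde \cite{GH} and Landon and Sosoe \cite[Section 9]{LS2}. The supercritical lower bound, by the largest single weight, is the one in \cite{BCD}.

\subsubsection*{Outline of the paper}
Section \ref{Section2} introduces the stationary polymer and proves the moment bound. Sections \ref{Section3}, \ref{Section4} and \ref{Section5} treat the subcritical, critical and supercritical cases, and each depends only on Section \ref{Section2}.

\section{Preliminary results}\label{Section2}

Constants depend only on $\theta$, and $C,c>0$ may change from line to line. \emph{With high probability} means with probability tending to $1$ as $N\to\infty$. We write $|x|=|x_1|+|x_2|$ and
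\[
W(u,v)=Z(u,v)/w_u .
\]
This variable does not involve $w_u$. The joint law of the $Z(u,v)$ is invariant under translations, under exchange of the two coordinates, and under $(u,v)\mapsto(-v,-u)$.

\subsection{The corner-to-corner free energy}

We quote the following from \cite[Theorem 2.1]{KQ}. For small $\theta$ it is due to Borodin, Corwin and Remenik \cite{BCR}.

\begin{proposition}\label{TWinput}
For every $\theta>0$ and $y\in\R$,
\[
\lim_{N\to\infty}\P\left(\frac{\log Z_N-2\mu N}{\sigma N^{1/3}}\le y\right)=F_{\rm GUE}(y).
\]
\end{proposition}

Recall also that $F_{\rm GUE}$ is continuous and that $F_{\rm GUE}(y)<1$ for all $y$ \cite{TW}.

\subsection{The polymer with boundary weights}

If $X\sim\IG(\gamma)$ and $\lambda<\gamma$, then
\[
\E X^\lambda=\frac{\Gamma(\gamma-\lambda)}{\Gamma(\gamma)},\qquad \E\log X=-\Psi(\gamma),
\]
and reweighting the law of $X$ by $X^\lambda/\E X^\lambda$ turns it into $\IG(\gamma-\lambda)$. Moreover, $\IG(\gamma)$ is stochastically decreasing in $\gamma$.

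For $\alpha,\beta>0$, modify the environment on the axes as follows. The origin gets weight $1$, the sites $(i,0)$ with $i\ge1$ get $\IG(\alpha)$ weights, and the sites $(0,j)$ with $j\ge1$ get $\IG(\beta)$ weights. The new weights are independent of each other and of $w$. Let $V_{\alpha,\beta}(m,n)$ be the partition function from the origin to $(m,n)$ in this environment. The next lemma is Sepp\"al\"ainen's Burke property \cite[Section 3]{Sep12}, and we include his proof.

\begin{lemma}\label{Burke}
Let $\alpha+\beta=\theta$ and $V=V_{\alpha,\beta}$. For each $n\ge0$, the ratios $V(i,n)/V(i-1,n)$, $i\ge1$, are i.i.d.\ $\IG(\alpha)$. For each $m\ge0$, the ratios $V(m,j)/V(m,j-1)$, $j\ge1$, are i.i.d.\ $\IG(\beta)$.
\end{lemma}

\begin{proof}
Label each directed edge $x\to y$ by $V(x)/V(y)$. Consider a unit square with top right corner $x$, bottom label $A$ and left label $A'$, and put $G=1/w_x$. Since $V(x)=w_x\big(V(x-(1,0))+V(x-(0,1))\big)$, the top and right labels are
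\[
G\,\frac{A}{A+A'}\qquad\text{and}\qquad G\,\frac{A'}{A+A'} .
\]
Suppose that $A,A',G$ are independent gamma variables of shapes $\alpha,\beta,\theta$. Then $A+A'$ has the law of $G$ and is independent of $A/(A+A')$, so the new pair has the law of $(A,A')$.

Along the left and bottom sides of $[0,m]\times[0,n]$ the labels are independent gamma variables, of shape $\alpha$ on horizontal edges and $\beta$ on vertical ones. Move this down-right path to the top and right sides by flipping one unit square at a time. Each flip uses a fresh weight $w_x$, and so preserves this property.
\end{proof}

\subsection{Bounds on point-to-point free energies}

\begin{lemma}\label{Moment}
There are $b,B>0$ such that for all $0<\lambda\le\theta/4$, $u\in\Z^2$ and integers $m,n\ge0$,
\[
\log\E\big[W(u,u+(m,n))^\lambda\big]\le(\mu\lambda+B\lambda^3)(m+n)-b\lambda^2|m-n| .
\]
\end{lemma}

\begin{proof}
By symmetry we may take $u=0$ and $m\ge n$. Put $a=\theta/2$. Both $a+\lambda$ and $a$ are less than $\theta$, so $V_{a+\lambda,a}(m,n)$ stochastically dominates $W(0,(m,n))$. Write
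\[
V(m,n)^\lambda=V(m,0)^\lambda\cdot\big(V(m,n)/V(m,0)\big)^\lambda .
\]
The first factor reweights the $m$ weights on the horizontal axis from $\IG(a+\lambda)$ to $\IG(a)$. After this, Lemma \ref{Burke} applies to the second factor. Hence
\begin{align*}
\E\big[V_{a+\lambda,a}(m,n)^\lambda\big]
&=\left(\frac{\Gamma(a)}{\Gamma(a+\lambda)}\right)^{m}
\E\left[\left(\frac{V_{a,a}(m,n)}{V_{a,a}(m,0)}\right)^{\lambda}\right]\\
&=\left(\frac{\Gamma(a)}{\Gamma(a+\lambda)}\right)^{m}\left(\frac{\Gamma(a-\lambda)}{\Gamma(a)}\right)^{n}.
\end{align*}
Now take logarithms and use $\log\Gamma(a\pm\lambda)-\log\Gamma(a)=\mp\mu\lambda+b\lambda^2+O(\lambda^3)$, where $b=\Psi'(a)/2>0$.
\end{proof}

\begin{corollary}\label{Envelope}
Let $N\ge 2$ and $0<\lambda\le\theta/4$. With probability at least $1-C/N$, all $u\le v$ in $\Lambda_N$ satisfy
\begin{equation}\label{Env1}
\log Z(u,v)\le(\mu+B\lambda^2)\,|v-u|+5\lambda^{-1}\log N .
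\end{equation}
In particular, with high probability all $u\le v$ in $\Lambda_N$ satisfy
\begin{equation}\label{Env2}
\log Z(u,v)\le\mu\,|v-u|+(2B+5)\,N^{1/3}(\log N)^{2/3}.
\end{equation}
\end{corollary}

\begin{proof}
We have $\E[Z(u,v)^\lambda]=\E[w_u^\lambda]\,\E[W(u,v)^\lambda]$ and $\E[w_u^\lambda]\le1+\E[w_u^{\theta/4}]\le C$. By Lemma \ref{Moment} and Markov's inequality, a given pair violates \eqref{Env1} with probability at most $CN^{-5}$. There are at most $N^4$ pairs. For \eqref{Env2}, take $\lambda=(N^{-1}\log N)^{1/3}$ and use $|v-u|\le2N$.
\end{proof}

\section{Proof of Theorem \ref{PM1}}\label{Section3}

In this section $\theta<\theta_c$, so that $\mu>0$.

\subsection{Comparison with the corner-to-corner free energy}

Theorem \ref{PM1} follows at once from Proposition \ref{TWinput} and the next result.

\begin{proposition}\label{MainSub}
There is a constant $C$ such that, with high probability,
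\[
0\le\Fe_N-\log Z_N\le C\log N .
\]
\end{proposition}

We deduce it from the following lemma, which is proved in Section \ref{Section3.2}.

\begin{lemma}\label{Push}
There are $\eps\in(0,1)$ and $K>0$ such that for all large $N$, all integers $m,n\in[(1-\eps)N,N]$ and all $1\le i\le m$,
\[
\P\Big(Z(\one,(i,n))>N^{K}Z(\one,(m,n))\Big)\le N^{-5}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{MainSub}]
The lower bound is trivial. Call a pair $u\le v$ in $\Lambda_N$ \emph{large} if $v_k-u_k+1\ge(1-\eps)N$ for $k=1,2$. A pair that is not large has $|v-u|\le(2-\eps)N$. By \eqref{Env2} and Proposition \ref{TWinput}, with high probability all such pairs satisfy
\[
\log Z(u,v)\le(2-\eps/2)\mu N\le\log Z_N .
\]

A \emph{push} of a large pair replaces one of $u_1,u_2$ by $1$, or one of $v_1,v_2$ by $N$. The result is again a large pair. By Lemma \ref{Push} and the symmetries of the model, a given push divides the partition function by more than $N^K$ with probability at most $N^{-5}$. There are at most $4N^4$ pushes, so with high probability none of them does. Four pushes take any large pair to $(\one,(N,N))$. Therefore $Z(u,v)\le N^{4K}Z_N$ for all large pairs.
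\end{proof}

\subsection{Proof of Lemma \ref{Push}}\label{Section3.2}

Since $\theta<\theta_c$, we can fix $\rho$ with
\[
\theta/2<\rho<\min(\theta,\theta_c/2).
\]
Let $V=V_{\rho,\theta-\rho}$, and split $V(m,n)=V^{\rightarrow}(m,n)+V^{\uparrow}(m,n)$ according to the first step of the path. The argument has three steps.

\smallskip
\noindent{\bf Step 1.} We first show that
\begin{equation}\label{Cross}
\frac{Z(\one,(i,n))}{Z(\one,(m,n))}\le\frac{V(i,n)}{V^{\uparrow}(m,n)}
=\frac{V(i,n)}{V(m,n)}\cdot\frac{V(m,n)}{V^{\uparrow}(m,n)} .
\end{equation}
Let $\pi$ be a path from $\one$ to $(i,n)$, and let $\pi'$ be a path from the origin to $(m,n)$ whose first step is upward. Then $\pi'$ is weakly to the left of $\pi$ on the line $x_1+x_2=2$, and weakly to the right of $\pi$ on the line $x_1+x_2=i+n$. So the two paths meet. Exchange their portions after the first common vertex. This gives a path from $\one$ to $(m,n)$ and a path from the origin to $(i,n)$. The exchange preserves the product of the two weights, and it is injective because the first common vertex does not change. Hence $Z(\one,(i,n))\,V^{\uparrow}(m,n)\le Z(\one,(m,n))\,V(i,n)$, which is \eqref{Cross}.

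\smallskip
\noindent{\bf Step 2.} Here we use $\rho<\theta_c/2$ to bound the first factor in \eqref{Cross}. By Lemma \ref{Burke}, it is a product of $m-i$ independent gamma variables of shape $\rho$. Put $s=\theta_c/2-\rho>0$. Each of these variables has $s$-th moment $\Gamma(\theta_c/2)/\Gamma(\rho)\le1$, since $\Gamma$ is minimal at the zero of $\Psi$. By Markov's inequality,
\begin{equation}\label{Factor1}
\P\big(V(i,n)/V(m,n)>N^{6/s}\big)\le N^{-6}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} Here we use $\rho>\theta/2$ to bound the second factor. Put $g(\alpha)=-\Psi(\alpha)-\Psi(\theta-\alpha)$. Strict concavity of $\Psi$ gives $\Delta:=g(\rho)-g(\theta/2)>0$.

Let $\alpha\in\{\theta/2,\rho\}$. Go from the origin to $(m,0)$ and then to $(m,n)$. By Lemma \ref{Burke}, this writes $\log V_{\alpha,\theta-\alpha}(m,n)$ as a sum of $m$ i.i.d.\ variables of mean $-\Psi(\alpha)$ plus a sum of $n$ i.i.d.\ variables of mean $-\Psi(\theta-\alpha)$. The summands have finite moment generating functions near $0$. Fix $\eps$ so small that, for both values of $\alpha$, the total mean is within $\Delta N/6$ of $Ng(\alpha)$ whenever $m,n\in[(1-\eps)N,N]$. Chernoff's bound, applied to each of the two sums, gives
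\begin{equation}\label{Chernoff}
\P\Big(\big|\log V_{\alpha,\theta-\alpha}(m,n)-Ng(\alpha)\big|>\Delta N/3\Big)\le Ce^{-cN}.
\end{equation}

The variable $V^{\rightarrow}(m,n)$ uses no weight on the positive vertical axis, and its weights on the horizontal axis have parameter $\rho>\theta/2$. So it is stochastically dominated by $V_{\theta/2,\theta/2}(m,n)$. By \eqref{Chernoff}, outside an event of probability $Ce^{-cN}$,
\[
\log V^{\rightarrow}(m,n)\le Ng(\theta/2)+\Delta N/3
\qquad\text{and}\qquad
\log V(m,n)\ge Ng(\rho)-\Delta N/3 .
\]
Then $V^{\rightarrow}(m,n)\le e^{-\Delta N/3}V(m,n)$, and for large $N$ the second factor in \eqref{Cross} is at most $2$. Together with \eqref{Factor1}, this proves the lemma with $K=1+6/s$. \qed

\section{Proof of Theorem \ref{PM2}}\label{Section4}

In this section $\theta=\theta_c$, so that $\mu=0$. The upper bound in Theorem \ref{PM2} is then \eqref{Env2}, and only the lower bound remains.

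\subsection{Lower bound for $\Fe_N$}

For $n\ge1$ put $r=\lceil n^{3/4}\rceil$. Let $S_n$ be the part of $W(0,(n,n))$ contributed by the paths that stay in the strip $\{x:|x_1-x_2|<r\}$. The next lemma is proved in Section \ref{Section4.2}.

\begin{lemma}\label{Block}
There is $p\in(0,1)$ such that $\P(\log S_n\ge n^{1/3})\ge p$ for all large $n$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{PM2}]
Decreasing $p$ if necessary, we may assume that $\P(w_x\ge1)\ge p$. Set
\[
\delta=\frac{1}{10\log(1/p)},\qquad L=\lfloor\delta\log N\rfloor,\qquad
n=\Big\lfloor\frac{N}{2L}\Big\rfloor,\qquad J=\lfloor N^{1/5}\rfloor .
\]
For $0\le j<J$ let $u_j=(1,1+2rj)$ and $v_j=u_j+(Ln,Ln)$. These points lie in $\Lambda_N$ for large $N$, because $Ln\le N/2$ and $rJ=O(N^{19/20})$. For $0\le\ell<L$ let $S^{j,\ell}$ be the translate of $S_n$ that starts at $u_j+(\ell n,\ell n)$. Concatenating paths gives
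\[
Z(u_j,v_j)\ge w_{u_j}\prod_{\ell=0}^{L-1}S^{j,\ell}.
\]
All the variables $w_{u_j}$ and $S^{j,\ell}$ are independent. Indeed, different values of $j$ use the disjoint strips $\{x:|x_2-x_1-2rj|<r\}$, and for a fixed $j$ the factors use disjoint ranges of $x_1+x_2$.

Let $A_j$ be the event that $w_{u_j}\ge1$ and $\log S^{j,\ell}\ge n^{1/3}$ for every $\ell$. The $A_j$ are independent, and $\P(A_j)\ge p^{L+1}\ge pN^{-1/10}$ by Lemma \ref{Block}. The probability that none of them occurs is at most $\exp(-pJN^{-1/10})$, which tends to $0$. If one of them occurs, then
\[
\Fe_N\ge Ln^{1/3}=(1+o(1))\,2^{-1/3}\delta^{2/3}N^{1/3}(\log N)^{2/3}.
\]
So the lower bound holds with $c_1=\delta^{2/3}/2$.
\end{proof}

\subsection{Proof of Lemma \ref{Block}}\label{Section4.2}

A path from the origin to $(n,n)$ that leaves the strip visits a point $x\in\{0,\dots,n\}^2$ with $|x_1-x_2|=r$. There are at most $2n$ such points. Summing over them,
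\[
0\le D:=W(0,(n,n))-S_n\le\sum_x W(0,x)\,W(x,(n,n)).
\]
In each term the two factors are independent, and each comes from a rectangle whose sides differ by $r$. Take $\lambda=n^{-1/3}$, with $n$ large. By subadditivity of $t\mapsto t^\lambda$ and Lemma \ref{Moment},
\[
\P(D\ge1)\le\E D^\lambda\le2n\exp\big(2Bn\lambda^3-2br\lambda^2\big)\le2n\exp\big(2B-2bn^{1/12}\big)\longrightarrow0 .
\]
If $D<1$ and $\log W(0,(n,n))\ge2n^{1/3}$, then $\log S_n\ge n^{1/3}$. Since $W(0,(n,n))$ has the law of $Z_{n+1}/w_{\one}$, Proposition \ref{TWinput} gives
\[
\liminf_{n\to\infty}\P\big(\log S_n\ge n^{1/3}\big)\ge1-F_{\rm GUE}(2/\sigma)>0 .
\]
This proves the lemma. \qed

\section{Proof of Theorem \ref{PM3}}\label{Section5}

In this section $\theta>\theta_c$, so that $\mu<0$.

\subsection{Lower bound}

Taking $u=v$ shows that $\Fe_N\ge\max_{x\in\Lambda_N}\log w_x$. For $t\ge1$,
\[
\P(w_x>t)=\frac{1}{\Gamma(\theta)}\int_0^{1/t}y^{\theta-1}e^{-y}\,dy\ge ct^{-\theta}.
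\]
Hence for every $c_1\in(0,2/\theta)$,
\[
\P(\Fe_N<c_1\log N)\le\exp\big(-cN^{2-c_1\theta}\big)\longrightarrow0 .
\]

\subsection{Upper bound}

Fix $\lambda\in(0,\theta/4]$ so small that $\mu+B\lambda^2\le0$. By \eqref{Env1}, we have $\Fe_N\le5\lambda^{-1}\log N$ with probability at least $1-C/N$. This completes the proof of Theorem \ref{PM3}. \qed

\end{document}
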